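\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\up}[1]{{}^{*}\!#1}
\newcommand{\Homeop}{\operatorname{Homeo}^{+}}
\newcommand{\PR}{\operatorname{PSL}_2(\RR)}

\begin{document}

\title[Proper cocompact actions on tuples]{Proper cocompact actions on spaces of distinct $n$-tuples \& a question of Mess}
\author{Claude}
\date{Autonomous unpublished manuscript}

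\begin{abstract}
Bowditch showed that the non-elementary hyperbolic groups are exactly the groups acting on a perfect compactum so that the action on distinct triples is proper and cocompact. A question of Mess, in the form recorded by Carette and Dreesen, asks whether such an action exists when triples are replaced by $n$-tuples with $n\geq 4$. We prove that it does not exist on any infinite compactum if $n$ is even, and that it does not exist for any $n\geq 4$ if the compactum contains a non-degenerate continuum. This answers the question for all even $n$, and for all $n\geq4$ on every perfect compactum other than the Cantor set. The case of odd $n\geq5$ on the Cantor set remains open. The previous obstruction required local connectedness and did not exclude the circle for any $n\geq 5$. As a consequence, on a continuum, the number three in Bowditch's theorem is forced by the other hypotheses.
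\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

The geometry of a group can often be recovered from its action on a compact space. The basic example is the theory of convergence groups, which Gehring and Martin \cite{GM87} introduced to describe Kleinian groups in topological terms. An action on a compact space is a convergence action precisely when the induced action on distinct triples is properly discontinuous \cite{Bow99}. On the circle, this condition characterizes Fuchsian groups \cite{Tuk88, Gab92, CJ94}. On an arbitrary perfect compact metrizable space, Bowditch \cite{Bow98} proved that a group acting properly discontinuously and cocompactly on triples is hyperbolic, and that the space is its boundary. Carette and Dreesen \cite{CD14} extended his theorem to locally compact groups.

Nothing in these hypotheses seems to single out the number three. A group acting properly and cocompactly on quadruples or quintuples would be a higher analogue of a hyperbolic group. The algebraic version of this condition is sharp $n$-transitivity, and Tits \cite{Tit52} proved that there is no sharply $n$-transitive action on an infinite set when $n\geq4$. However, a sharply $n$-transitive group realizes every permutation of an $n$-tuple, whereas a proper cocompact action provides no torsion elements at all. Hence, the topological problem needs a different approach.

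In this paper, we show that there is no such higher analogue unless $n$ is odd and the space is totally disconnected.

\subsection{Main results}

We first fix the terminology. A \emph{compactum} is a compact metrizable space, and a \emph{continuum} is a non-empty connected compactum. A continuum is \emph{non-degenerate} if it has more than one point. For a compactum $M$, we write
$$\Theta_n(M)=\{(x_1,\dots,x_n)\in M^n : x_i\neq x_j \text{ for all } i\neq j\}.$$
Let $G$ be a locally compact group, possibly discrete, acting continuously on $M$. The action is \emph{$n$-proper} if $\{g\in G: gK\cap K\neq\emptyset\}$ is relatively compact for every compact $K\subset\Theta_n(M)$. It is \emph{$n$-cocompact} if $GK=\Theta_n(M)$ for some compact $K\subset \Theta_n(M)$. We say that the action is \emph{$n$-uniform} if it has both properties.

The following question is stated in \cite[Section~1.4]{CD14}, as a reformulation of a question that Mess asked Bowditch.

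\begin{ques}\label{ques:Mess}
Is there an $n$-uniform action of an infinite locally compact group on a perfect compactum for some $n\geq4$?
\end{ques}

To our knowledge, the best earlier result is the following. As Carette and Dreesen note, Gerasimov \cite{Ger09} attributes it to an unpublished preprint of Yaman.

\begin{thm}[\cite{CD14}]\label{thm:CDcut}
Let $n\geq4$. If a locally connected perfect compactum $M$ admits an $n$-uniform action, then $M$ is disconnected by some set of at most $\lfloor (n-1)/2\rfloor$ points.
\end{thm}

Theorem~\ref{thm:CDcut} does not answer Question~\ref{ques:Mess} for any value of $n$. It says nothing about spaces that are not locally connected. It also leaves open dendrites for every $n\geq 4$ and the circle for every $n\geq5$.

Our first theorem answers the question for all even $n$, and in particular for quadruples. The case $n=2$ was treated in \cite{CD14}.

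\begin{thmx}\label{A}
Let $n\geq2$ be even. No infinite compactum admits an $n$-uniform action.
\end{thmx}

The proof is a parity argument, and it cannot work for odd $n$. See Remark~\ref{rmk:odd}. Our second theorem applies to both parities.

\begin{thmx}\label{B}
Let $n\geq4$. Every compactum that admits an $n$-uniform action is totally disconnected.
\end{thmx}

We do not assume that the group is discrete or compactly generated, that the action is minimal, or that the space is locally connected.

A non-empty totally disconnected perfect compactum is a Cantor set. Therefore, the answer to Question~\ref{ques:Mess} is negative except possibly when $n\geq5$ is odd and $M$ is the Cantor set. We do not settle that case. On every other space, we obtain a complete classification.

\begin{cor}\label{cor:hyperbolic}
Let $M$ be a non-empty perfect compactum which is not a Cantor set. Suppose that a locally compact group $G$ acts $n$-uniformly on $M$ for some $n\geq2$. Then $n=3$, the group $G$ is hyperbolic, and $M$ is equivariantly homeomorphic to $\partial G$.
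\end{cor}

\begin{cor}\label{cor:Fuchsian}
A subgroup of $\Homeop(S^1)$ is conjugate to a cocompact Fuchsian group if and only if it acts properly discontinuously and cocompactly on $\Theta_n(S^1)$ for some $n\geq2$.
\end{cor}

We now describe the method. After passing to an ultrapower, each group element partitions the space into the sets which it makes infinitesimally small. If the action is $n$-uniform, then any $n$ points are separated by exactly one of these partitions. Theorem~\ref{A} follows by applying this to the subsets of a suitable set of $n+1$ points.

For Theorem~\ref{B}, we take an infinitesimal continuum $D$ and a set $E$ of $n-1$ points away from it. Given $F\subset E$ with $n-2$ points, we call a triple in $D$ \emph{$F$-balanced} if one partition separates the $n+1$ points of $F$ and the triple. The key step is Proposition~\ref{prop:common}: for any two such sets $F$ and $F'$, some triple is both $F$-balanced and $F'$-balanced. When $n\geq4$, we can choose $F$ and $F'$ so that this is impossible.

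The sequences which we use to move between scales in $D$ play the role of the path property of crossratios in \cite{Bow98}. In our setting there is no crossratio to start with, and we construct them from subcontinua.

\subsection{Organization}

Section~\ref{sec:prelim} translates $n$-uniformity into a statement about partitions. In Section~\ref{sec:parity}, we prove Theorem~\ref{A}. In Section~\ref{sec:rays}, we construct sequences of group elements which magnify a continuum around a point by bounded steps. In Section~\ref{sec:main}, we use them to prove Theorem~\ref{B} and the corollaries.

\section{Basic notions and notations for actions on tuples}\label{sec:prelim}

From now on, $n\geq2$, the space $(M,d)$ is an infinite compact metric space, and $G$ is a locally compact group acting $n$-uniformly on $M$. We denote the identity of $G$ by $1$, and we write
$$d_g(x,y)=d(gx,gy).$$
An \emph{$m$-set} is a set with exactly $m$ elements. The set $\NN$ contains $0$.

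\subsection{Ultrapowers}

We use only elementary properties of ultrapowers, which can be found in \cite{Gol98}. Fix a non-principal ultrafilter on $\NN$. For a set $X$, let $\up{X}$ be the set of sequences in $X$, where two sequences are identified if they agree on a member of the ultrafilter. We regard $X$ as the set of constant sequences in $\up{X}$, and we call its elements \emph{standard}. The group $\up{G}$ acts on $\up{M}$, and $d_g(x,y)\in\up{\RR}$ is defined for $g\in\up{G}$ and $x,y\in\up{M}$. A non-negative element of $\up{\RR}$ is \emph{infinitesimal} if it is smaller than every positive real number. The elements of $\up{\NN}\setminus\NN$ are called \emph{infinite}.

An object is \emph{internal} if it is the ultraproduct of a sequence of ordinary objects of the same kind. For example, an internal continuum in $\up{M}$ is the ultraproduct of a sequence of subcontinua of $M$. An internal sequence is indexed by $\up{\NN}$ or by $\{0,\dots,N\}$ for some $N\in\up{\NN}$. By \L o\'s's theorem, also called the \emph{transfer principle}, a first-order statement which holds for ordinary objects holds for the corresponding internal ones. In particular, a non-empty internal subset of $\up{\NN}$ has a least element, and induction and recursion over $\up{\NN}$ are valid for internal conditions.

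An inequality such as $d_g(x,y)\leq\epsilon$ is an internal condition, but being infinitesimal is not. We will apply induction and the least element principle only to internal conditions.

\subsection{Frames}

\begin{defn}
We call an element $g$ of $\up{G}$ a \emph{frame}. For $x,y\in\up{M}$, we write $x\sim_g y$ if $d_g(x,y)$ is infinitesimal. This is an equivalence relation on $\up{M}$. Let $S\subset\up{M}$.
\begin{enumerate}
\item The frame $g$ \emph{separates} $S$ if $x\not\sim_g y$ for all distinct $x,y\in S$.
\item The frame $g$ \emph{collapses} $S$ if $x\sim_g y$ for all $x,y\in S$.
\item We write $g\approx h$ if the relations $\sim_g$ and $\sim_h$ coincide.
\end{enumerate}
\end{defn}

Note that every standard frame separates every set of standard points. The hypotheses on the action enter our proofs only through the next lemma.

\begin{lem}\label{lem:frames}
The following hold.
\begin{enumerate}
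\item There is a real number $c>0$ such that each $n$-set $S\subset M$ admits $g\in G$ with $d_g(x,y)\geq c$ for all distinct $x,y\in S$. The same is true for $\up{M}$ and $\up{G}$. In particular, every $n$-set in $\up{M}$ is separated by some frame.
\item If two frames $g$ and $h$ separate a common $n$-set, then $g\approx h$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\delta>0$, let $\Theta^\delta$ be the set of $n$-tuples whose entries have pairwise distances at least $\delta$. This set is compact, and every compact subset of $\Theta_n(M)$ lies in some $\Theta^\delta$. Hence, (1) follows from cocompactness and transfer.

For (2), there is a real number $\delta>0$ such that $hg^{-1}$ sends a point of $\up{\Theta^\delta}$ into $\up{\Theta^\delta}$. So $hg^{-1}$ and $gh^{-1}$ belong to $\up{\Omega}$, where
$$\Omega=\{k\in G: k\Theta^\delta\cap\Theta^\delta\neq\emptyset\}.$$
By properness, $\Omega$ is relatively compact. Since the action is continuous and $M$ is compact, $\Omega$ is uniformly equicontinuous on $M$. By transfer, every element of $\up{\Omega}$ sends a pair at infinitesimal distance to a pair at infinitesimal distance. Thus, $x\sim_g y$ if and only if $x\sim_h y$.
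\end{proof}

\begin{defn}
Let $F\subset\up{M}$ be an $(n-2)$-set. A set $Z\subset\up{M}$ is \emph{$F$-visible} for a frame $g$ if $g$ separates $F$, no point of $Z$ is $\sim_g$-equivalent to a point of $F$, and $g$ does not collapse $Z$.
\end{defn}

\begin{lem}\label{lem:overlap}
If a set $Z$ is $F$-visible for both $g$ and $h$, then $g\approx h$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:frames}, it is enough to find two points of $Z$ which are separated by both frames. Choose $a,b\in Z$ with $a\not\sim_g b$. If $a\not\sim_h b$, we are done. Otherwise, choose $u\in Z$ outside the $\sim_h$-class of $a$ and $b$. Then $g$ separates at least one of the pairs $\{u,a\}$ and $\{u,b\}$, and $h$ separates both.
\end{proof}

\subsection{Continua}

We need one classical fact, the boundary bumping theorem \cite[Chapter~V]{Nad92}. It says that if $A$ is a non-empty proper closed subset of a continuum $K$, then every component of $A$ meets the boundary of $A$ in $K$. Applying it to a closed ball, we get the following statement.

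\begin{lem}\label{lem:bumping}
Let $K$ be a continuum with a compatible metric, let $y\in K$, and let $r>0$. Suppose that some point of $K$ has distance greater than $r$ from $y$. Then $y$ lies in a subcontinuum of $K$ on which the maximum of the distance from $y$ is exactly $r$.
\end{lem}

\section{There are no $n$-uniform actions for even $n$}\label{sec:parity}

\begin{lem}\label{lem:matching}
Let $S\subset\up{M}$ be an $(n+1)$-set which is not separated by any frame. Then $S$ has an involution without fixed points.
\end{lem}

\begin{proof}
Let $s\in S$. By Lemma~\ref{lem:frames}, some frame $g$ separates $S\setminus\{s\}$. Since $g$ does not separate $S$, there is exactly one point $\sigma(s)\in S\setminus\{s\}$ with $s\sim_g\sigma(s)$. By Lemma~\ref{lem:frames} again, $\sigma(s)$ does not depend on the choice of $g$. The same frame $g$ separates $S\setminus\{\sigma(s)\}$, so it can be used to compute $\sigma(\sigma(s))$. Therefore, $\sigma(\sigma(s))=s$.
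\end{proof}

\begin{thmA}
Let $n\geq2$ be even. No infinite compactum admits an $n$-uniform action.
\end{thmA}

\begin{proof}
Suppose that $G$ acts $n$-uniformly on an infinite compactum $M$. Choose a non-isolated point $o\in M$. A sequence in $M\setminus\{o\}$ converging to $o$ defines a point $o'\in\up{M}\setminus\{o\}$ with $o\sim_1o'$. Choose an $(n-1)$-set $E\subset M\setminus\{o\}$, and put $S=E\cup\{o,o'\}$.

Assume that a frame $g$ separates $S$. Then both $g$ and $1$ separate the $n$-set $E\cup\{o\}$, so $g\approx1$. This gives $o\sim_go'$, a contradiction. Hence, Lemma~\ref{lem:matching} applies to $S$, and $n+1$ is even. This contradicts the assumption on $n$.
\end{proof}

\begin{rmk}\label{rmk:odd}
For odd $n=2k+1$, there do exist non-trivial families of partitions such that every $n$-set is separated by exactly one of them. Indeed, any rational numbers $a_1<\dots<a_k$ divide $\QQ$ into $k$ singletons and $k+1$ open intervals. This partition separates $x_1<\dots<x_n$ if and only if $a_i=x_{2i}$ for all $i$. So the odd case requires more than counting.
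\end{rmk}

\section{Rays and chains in a continuum}\label{sec:rays}

In this section and the next, we assume that $n\geq4$ and that $M$ contains a non-degenerate continuum $C$. Our goal is a contradiction.

Fix a point $o\in C$ and an $(n-1)$-set $E\subset M\setminus\{o\}$. Fix a real number $\epsilon>0$ with the following properties:
\begin{itemize}
\item $3\epsilon\leq c$, where $c$ is the constant in Lemma~\ref{lem:frames};
\item distinct points of $E\cup\{o\}$ have distance greater than $3\epsilon$;
\item some point of $C$ has distance greater than $3\epsilon$ from $o$.
\end{itemize}
We say that $g$ \emph{spreads} a set $S$ if $d_g(x,y)\geq3\epsilon$ for all distinct $x,y\in S$. This is an internal condition, and every $n$-set is spread by some frame. We write
$$B_g(y)=\{x: d_g(y,x)\leq\epsilon\}.$$
We will often use the following observation. If $y\notin F$ and $g$ spreads $F\cup\{y\}$, then no point of $B_g(y)$ is $\sim_g$-equivalent to a point of $F$.

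\subsection{Rays}

\begin{defn}\label{defn:ray}
Let $F\subset M$ be an $(n-2)$-set and let $y\in M\setminus F$. An \emph{$F$-ray at $y$} consists of elements $g_0,g_1,\ldots$ of $G$, continua $K_0\supset K_1\supset\cdots$ in $M$ containing $y$, and points $p_1,p_2,\ldots$ outside $F\cup\{y\}$ such that the following hold.
\begin{enumerate}
\item The element $g_0$ spreads $F\cup\{y\}$, and $g_i$ spreads $F\cup\{y,p_i\}$ for all $i\geq1$.
\item For all $i\geq0$, we have $p_{i+1}\in K_{i+1}\subset B_{g_i}(y)$ and $d_{g_i}(y,p_{i+1})=\epsilon$.
\end{enumerate}
We say that the ray \emph{starts from} $(g_0,K_0)$. An \emph{internal ray} is an internal object with the same properties, indexed by $\up{\NN}$.
\end{defn}

\begin{lem}\label{lem:existence}
Suppose that $g_0$ spreads $F\cup\{y\}$ and that $K_0$ is a continuum with $y\in K_0\not\subset B_{g_0}(y)$. Then there is an $F$-ray at $y$ starting from $(g_0,K_0)$. The same is true for internal data and internal rays.
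\end{lem}

\begin{proof}
Assume that $g_i$ spreads $F\cup\{y\}$ and that $y\in K_i\not\subset B_{g_i}(y)$. Lemma~\ref{lem:bumping}, applied to the metric $d_{g_i}$, gives $K_{i+1}\subset K_i$ and $p_{i+1}$ satisfying condition (2). Then $F\cup\{y,p_{i+1}\}$ is an $n$-set, so some $g_{i+1}$ spreads it. The point $p_{i+1}$ shows that $K_{i+1}\not\subset B_{g_{i+1}}(y)$, and we can continue. The internal statement follows by transfer.
\end{proof}

The next lemma says that a ray moves by bounded steps and that it eventually separates $y$ from any other point.

\begin{lem}\label{lem:ray}
Every internal $F$-ray at $y$ has the following properties.
\begin{enumerate}
\item For all $i\in\up{\NN}$, we have $g_i\approx g_{i+1}$.
\item For each $x\in\up{M}\setminus\{y\}$, there is $i\in\up{\NN}$ such that $x\notin B_{g_i}(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $g_i$ and $g_{i+1}$ separate the $n$-set $F\cup\{y,p_{i+1}\}$. So (1) follows from Lemma~\ref{lem:frames}.

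By transfer, it is enough to prove (2) for an ordinary ray and a point $x\in M\setminus\{y\}$, with $i\in\NN$. We extend such a ray to $\up{\NN}$ by taking its ultrapower, keep the same notation, and fix an infinite $j\in\up{\NN}$.

We claim that $g_0$ collapses $K_{j+1}$. Suppose not, and let $k\leq j$. The set $K_{k+1}$ lies in $B_{g_0}(y)\cap B_{g_k}(y)$. It is not collapsed by $g_0$, since it contains $K_{j+1}$. It is not collapsed by $g_k$, since it contains $y$ and $p_{k+1}$. Hence, it is $F$-visible for both frames, and Lemma~\ref{lem:overlap} gives $g_k\approx g_0$.

Now let $1\leq k<l\leq j$. Since $p_l\in K_{k+1}\subset B_{g_k}(y)$ and $d_{g_k}(y,p_k)\geq3\epsilon$, we have $p_k\not\sim_{g_k}p_l$. So $p_k\not\sim_{g_0}p_l$. By transfer, the minimum
$$\min\{d_{g_0}(p_k,p_l):1\leq k<l\leq j\}$$
is attained, and therefore it is not infinitesimal. It follows that the standard points $g_0p_1,g_0p_2,\ldots$ have pairwise distances bounded below by a positive real number. This contradicts the compactness of $M$, and the claim is proved.

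Finally, assume that $x\in B_{g_i}(y)$ for all $i\in\NN$. By transfer, $x\in B_{g_j}(y)$. So the set $Z=K_{j+1}\cup\{x\}$ lies in $B_{g_0}(y)\cap B_{g_j}(y)$. It is not collapsed by $g_0$, because $g_0$ is standard and $x,y$ are distinct standard points. It is not collapsed by $g_j$, because $y\not\sim_{g_j}p_{j+1}$. By Lemma~\ref{lem:overlap}, $g_0\approx g_j$. Then $y\not\sim_{g_0}p_{j+1}$, which contradicts the claim.
\end{proof}

\subsection{Frames on an infinitesimal continuum are nested}

By Lemma~\ref{lem:bumping}, the point $o$ lies in non-degenerate subcontinua of $C$ whose diameters tend to $0$. Let $D$ be their ultraproduct. Then $D$ is an infinite internal continuum such that $o\in D\subset\up{C}$ and the frame $1$ collapses $D$.

For the rest of this section, $F$ is any $(n-2)$-subset of $E$. Let $y\in D$. By the choice of $\epsilon$, the frame $1$ spreads $F\cup\{y\}$ and $\up{C}\not\subset B_1(y)$. Hence, there is an internal $F$-ray at $y$ starting from $(1,\up{C})$. Note that $D\subset B_1(y)$.

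\begin{lem}\label{lem:top}
There is a frame for which $D$ is $F$-visible and which separates some three points of $D$.
\end{lem}

\begin{proof}
Take an internal $F$-ray at $o$ starting from $(1,\up{C})$. By Lemma~\ref{lem:ray}, there is a least $i$ such that $D\not\subset B_{g_{i+1}}(o)$. Then $D\subset B_{g_i}(o)$. Choose $u\in D\setminus B_{g_{i+1}}(o)$. Since $g_i\approx g_{i+1}$, we have $u\not\sim_{g_i}o$. Thus, $D$ is $F$-visible for $g_i$.

By the intermediate value theorem and transfer, there is $v\in D$ with $d_{g_i}(o,v)=\frac12d_{g_i}(o,u)$. By the triangle inequality, $g_i$ separates the three points $o,u,v$.
\end{proof}

\begin{lem}\label{lem:nesting}
Let $Z\subset D$ be $F$-visible for a frame $h$, and let $x\in D$ be $\sim_h$-equivalent to a point of $F$. If $y\in Z$ and a frame $h'$ separates $F\cup\{x,y\}$, then $h'$ collapses $Z$.
\end{lem}

\begin{proof}
Note that $x\notin Z$ and $h\not\approx h'$. We first prove the following statement:
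\begin{equation}\label{eq:nest}
\text{if } u\in Z \text{ and } u\not\sim_h y, \text{ then } u\sim_{h'}y.
\end{equation}
Take an internal $F$-ray at $y$ starting from $(1,\up{C})$. For $w\in D\setminus\{y\}$, let $t(w)$ be the least $i$ such that $w\notin B_{g_{i+1}}(y)$. This exists by Lemma~\ref{lem:ray}, and $w\in B_{g_i}(y)$ for all $i\leq t(w)$. Since $g_{t(w)}\approx g_{t(w)+1}$, the frame $g_{t(w)}$ separates $F\cup\{y,w\}$. Hence, for $u$ as in \eqref{eq:nest}, Lemma~\ref{lem:frames} gives
$$h\approx g_{t(u)}\qquad\text{and}\qquad h'\approx g_{t(x)}.$$
As $x$ is $\sim_h$-equivalent to a point of $F$, it does not belong to $B_{g_{t(u)}}(y)$. Therefore, $t(x)<t(u)$, and so $u\in B_{g_{t(x)}}(y)$. If $u\not\sim_{h'}y$, then $h'$ separates $F\cup\{y,u\}$, which implies $h\approx h'$. This contradiction proves \eqref{eq:nest}.

Since $h$ does not collapse $Z$, there is $u\in Z$ with $u\not\sim_hy$. By \eqref{eq:nest}, the frame $h'$ also separates $F\cup\{x,u\}$. So \eqref{eq:nest} holds with this point $u$ in the role of $y$. Every $v\in Z$ satisfies $v\not\sim_hy$ or $v\not\sim_hu$. In the first case $v\sim_{h'}y$, and in the second case $v\sim_{h'}u\sim_{h'}y$. Thus, $h'$ collapses $Z$.
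\end{proof}

\subsection{Balanced triples and chains}

\begin{defn}
Three points $x,y,z\in D$ form an \emph{$F$-balanced triple} if they are distinct and some frame separates $F\cup\{x,y,z\}$. An \emph{$F$-chain} is an internal sequence $q_0,\dots,q_N$ in $D$, with $2\leq N\in\up{\NN}$, such that $q_i,q_{i+1},q_j$ form an $F$-balanced triple whenever $i+2\leq j\leq N$.
\end{defn}

\begin{lem}\label{lem:chain}
For any $3$-set $S\subset D$, there is an $F$-chain $q_0,\dots,q_N$ such that $S=\{q_0,q_{N-1},q_N\}$.
\end{lem}

\begin{proof}
If $S$ is $F$-balanced, we take $N=2$. Assume that it is not. We claim that we can write $S=\{x,y,z\}$ and choose a frame $g_0$ spreading $F\cup\{x,y\}$ so that $z\sim_{g_0}y$.

Write $S=\{a,b,u\}$, and let $h$ spread $F\cup\{a,b\}$. Since $S$ is not $F$-balanced, $u$ is $\sim_h$-equivalent to $a$, to $b$, or to a point of $F$. In the first two cases, we take $g_0=h$. In the last case, let $g_0$ spread $F\cup\{u,a\}$. Then $b\sim_{g_0}a$ by Lemma~\ref{lem:nesting}, applied to $Z=\{a,b\}$. This proves the claim.

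Since $x\in D\setminus B_{g_0}(y)$, there is an internal $F$-ray at $y$ starting from $(g_0,D)$. Put $p_0=x$. By Lemma~\ref{lem:ray}, there is a least $m$ such that $z\notin B_{g_m}(y)$, and $m\geq1$ because $z\sim_{g_0}y$. Set $N=m+1$, and define
$$q_i=p_i\quad(0\leq i\leq m-1),\qquad q_m=z,\qquad q_{m+1}=y.$$
This is an internal sequence in $D$. For $i\leq m-1$, the frame $g_i$ spreads $F\cup\{y,q_i\}$, and every $q_j$ with $j>i$ lies in $B_{g_i}(y)$. Therefore,
\begin{equation}\label{eq:chain}
F\cup\{q_i,q_j\} \text{ is an $n$-set separated by } g_i \qquad (i\leq m-1,\ i<j\leq N).
\end{equation}

Now let $i+2\leq j\leq N$, so that $i\leq m-1$. By \eqref{eq:chain}, it remains to show that $q_{i+1}\not\sim_{g_i}q_j$. Since $g_i\approx g_{i+1}$, we may check this in the frame $g_{i+1}$. If $i\leq m-2$, it follows from \eqref{eq:chain} for the index $i+1$. If $i=m-1$, then $q_{i+1}=z$ and $q_j=y$, and it follows from $z\notin B_{g_m}(y)$.
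\end{proof}

\section{Spaces with $n$-uniform actions are totally disconnected for $n\geq 4$}\label{sec:main}

We keep the assumptions and the notation of Section~\ref{sec:rays}.

\subsection{Two sets always have a common balanced triple}

\begin{prop}\label{prop:common}
Let $F$ and $F'$ be two $(n-2)$-subsets of $E$. Then some triple in $D$ is both $F$-balanced and $F'$-balanced.
\end{prop}

\begin{proof}
Suppose that there is no such triple. By Lemma~\ref{lem:top}, there is a frame $g$ for which $D$ is $F'$-visible and which separates a $3$-set $S\subset D$. By Lemma~\ref{lem:chain}, there is an $F$-chain $q_0,\dots,q_N$ containing $S$. Choose an internal sequence of frames $h_0,\dots,h_{N-1}$ such that $h_j$ spreads $F'\cup\{q_j,q_{j+1}\}$, and put
$$W_j=B_{h_j}(q_j)\cup B_{h_j}(q_{j+1}).$$
No point of $W_j$ is $\sim_{h_j}$-equivalent to a point of $F'$. For $j+2\leq l\leq N$, the triple $\{q_j,q_{j+1},q_l\}$ is $F$-balanced, so it is not $F'$-balanced. Hence,
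\begin{equation}\label{eq:alternative}
q_l \text{ is $\sim_{h_j}$-equivalent to $q_j$, to $q_{j+1}$, or to a point of $F'$}\qquad(j+2\leq l\leq N).
\end{equation}

Call an index $j<N$ \emph{admissible} if $q_0,\dots,q_{j+1}\in W_j$. This is an internal condition, and $0$ is admissible.

\smallskip
\noindent\emph{Claim.} Let $j$ be admissible, and suppose that the chain is not contained in $W_j$. Let $k+1$ be the least index with $q_{k+1}\notin W_j$. Then $j<k<N$, and $h_k$ collapses $\{q_0,\dots,q_k\}$. In particular, $k$ is admissible.
\smallskip

Indeed, $j+2\leq k+1\leq N$ because $j$ is admissible. The set $Z=\{q_0,\dots,q_k\}$ lies in $W_j$ and contains $q_j$ and $q_{j+1}$, so it is $F'$-visible for $h_j$. Since $q_{k+1}\notin W_j$, statement \eqref{eq:alternative} shows that $q_{k+1}$ is $\sim_{h_j}$-equivalent to a point of $F'$. We apply Lemma~\ref{lem:nesting} to $F'$, with $h=h_j$, $h'=h_k$, $x=q_{k+1}$ and $y=q_k$. It follows that $h_k$ collapses $Z$, and the claim is proved.

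Starting from $j=0$, we replace $j$ by $k$ as long as the chain is not contained in $W_j$. This recursion is internal. By the claim and internal induction, it produces a strictly increasing sequence of admissible indices less than $N$. So it terminates at an index $j$ for which the whole set $Q=\{q_0,\dots,q_N\}$ lies in $W_j$.

We now count the $\sim_{h_j}$-classes meeting $Q$. If $l\leq j$, then $q_l\sim_{h_j}q_j$. This is trivial when $j=0$, and otherwise it follows from the claim applied to the last step of the recursion. If $l\geq j+2$, then $q_l\in W_j$, so \eqref{eq:alternative} shows that $q_l$ is $\sim_{h_j}$-equivalent to $q_j$ or $q_{j+1}$. Therefore, $Q$ meets exactly two $\sim_{h_j}$-classes.

On the other hand, $Q$ is $F'$-visible for $h_j$. It is also $F'$-visible for $g$, because $S\subset Q\subset D$. By Lemma~\ref{lem:overlap}, $g\approx h_j$. So $h_j$ separates the three points of $S$, which is a contradiction.
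\end{proof}

\subsection{The position of the omitted point is constant}

\begin{lem}\label{lem:partner}
Let $e\in E$ and $F=E\setminus\{e\}$. There is a point $f\in F$ such that $e\sim_hf$ for every frame $h$ which separates $F\cup\{x,y\}$ for some distinct $x,y\in D$.
\end{lem}

\begin{proof}
Let $x,y\in D$ be distinct, and let $h$ separate $F\cup\{x,y\}$. Since $1$ collapses $D$, we have $h\not\approx1$. The frame $1$ separates the $n$-sets $E\cup\{x\}$ and $E\cup\{y\}$, so $h$ separates neither of them. If $e$ were not $\sim_h$-equivalent to a point of $F$, we would get $x\sim_he\sim_hy$, which is false. Hence, there is a unique point $\mu(x,y)\in F$ with $e\sim_h\mu(x,y)$. By Lemma~\ref{lem:frames}, it depends only on the unordered pair $\{x,y\}$. We have to show that $\mu$ is constant.

The three pairs in an $F$-balanced triple have the same value of $\mu$, since one frame can be used for all of them. Now let $S\subset D$ be any $3$-set, and take an $F$-chain $q_0,\dots,q_N$ with $S=\{q_0,q_{N-1},q_N\}$ from Lemma~\ref{lem:chain}. Then
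\begin{equation}\label{eq:mu}
\mu(q_i,q_{i+1})=\mu(q_i,q_j)=\mu(q_{i+1},q_j)\qquad(i+2\leq j\leq N).
\end{equation}
Choose an internal sequence of frames $h_i$ spreading $F\cup\{q_i,q_{i+1}\}$. The point $\mu(q_i,q_{i+1})$ is the only point of $F\cap B_{h_i}(e)$, so it is an internal function of $i$. By \eqref{eq:mu} with $j=i+2$ and internal induction, this function is constant. In particular, $\mu(q_{N-1},q_N)=\mu(q_0,q_1)$. By \eqref{eq:mu} with $i=0$, we also have
$$\mu(q_0,q_{N-1})=\mu(q_0,q_N)=\mu(q_0,q_1).$$
Thus, $\mu$ takes one value on the three pairs in $S$. Since $S$ is arbitrary, any two pairs with a common point have the same value. Therefore, $\mu$ is constant.
\end{proof}

\subsection{The proofs of Theorem~\ref{B} and the corollaries}

\begin{thmB}
Let $n\geq4$. Every compactum that admits an $n$-uniform action is totally disconnected.
\end{thmB}

\begin{proof}
Suppose that $M$ admits an $n$-uniform action and is not totally disconnected. Then some component of $M$ is a non-degenerate continuum, so we are in the setting of Section~\ref{sec:rays}.

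Choose $e\in E$, put $F=E\setminus\{e\}$, and let $f\in F$ be given by Lemma~\ref{lem:partner}. Since $|E|=n-1\geq3$, we can choose $e'\in E\setminus\{e,f\}$. Put $F'=E\setminus\{e'\}$. Then $e,f\in F'$ and $|F\cap F'|=n-3$.

By Proposition~\ref{prop:common}, there are a $3$-set $S\subset D$ and frames $h$ and $h'$ which separate $F\cup S$ and $F'\cup S$, respectively. Both frames separate the $n$-set $(F\cap F')\cup S$, so $h\approx h'$. By Lemma~\ref{lem:partner}, we have $e\sim_hf$. However, $e\not\sim_{h'}f$ because $e$ and $f$ are distinct points of $F'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperbolic}]
The space $M$ is infinite and is not totally disconnected. Theorem~\ref{A} excludes $n=2$, and Theorem~\ref{B} excludes $n\geq4$. Hence, $n=3$. By \cite[Theorem~A]{CD14}, which is due to Bowditch \cite{Bow98} for discrete groups, a locally compact group acting $3$-uniformly on a perfect compactum is hyperbolic, and the compactum is equivariantly homeomorphic to its boundary.
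\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Fuchsian}]
As a $\PR$-space, $\Theta_3(S^1)$ is the disjoint union of two copies of $\PR$. So a Fuchsian group acts properly discontinuously on $\Theta_3(S^1)$, and this action is cocompact exactly when the group is cocompact. This gives one direction.

Conversely, suppose that $G<\Homeop(S^1)$, with the discrete topology, acts $n$-uniformly for some $n\geq2$. By Corollary~\ref{cor:hyperbolic}, $n=3$. The convergence group theorem \cite{Tuk88, Gab92, CJ94} says that a subgroup of $\Homeop(S^1)$ acting properly discontinuously on $\Theta_3(S^1)$ is conjugate to a Fuchsian group. By the first paragraph, this Fuchsian group is cocompact.
\end{proof}

\begin{rmk}
The assumption $n\geq4$ is needed only to choose $e'$ in the proof of Theorem~\ref{B}. For $n=3$ there is no such point, in agreement with the existence of hyperbolic groups.

Connectedness is used in an essential way to construct rays. It supplies a point $p_{i+1}$ which has a definite distance from $y$ in the frame $g_i$ and still lies in all the earlier balls. We do not know a substitute for this on the Cantor set, where Question~\ref{ques:Mess} remains open for odd $n\geq5$.
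\end{rmk}

\end{document}
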